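\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\begin{document}

\title[The cost of completing an assignment]
{A short proof of the formula for\\ the cost of completing an assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linusson and W\"astlund determined the expected cost of the optimal
$k$-assignment in a matrix of zeros and independent exp(1)-variables
when the zeros contain a $(k-1)$-assignment. We give a direct and
self-contained proof of their theorem. The cost is the duration of a
shortest path search. If exponential clocks are placed in all
positions, including those of the zeros, then this search lists the
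columns in uniformly random order, and the formula is the sum of the
mean waiting times.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $k\le m,n$ be positive integers, and let $A$ be a nonnegative
$m\times n$-matrix. By a \emph{$k$-assignment} we mean $k$ positions
in distinct rows and distinct columns. Its \emph{cost} is obtained by
adding the entries in these positions, and $\Psi_k(A)$ is the least
such cost. Now let the entries in a set $Z$ of positions be zero, and
let the others be independent and exponential of mean 1. We write
$F_{k,Z}(m,n)$ for the expected value of $\Psi_k(A)$.

For empty $Z$, exact formulas were conjectured by Parisi \cite{P98}
and by Coppersmith and Sorkin \cite{CS99}, and proved in \cite{LW04}
and \cite{NPS05}. Linusson and W\"astlund \cite{LW00} proposed a
formula for arbitrary $Z$. Their main theorem, which is our subject,
establishes it when $Z$ contains a $(k-1)$-assignment.

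\subsection{The Main Theorem}
Rows and columns will both be called \emph{lines}. A
\emph{$(k-1)$-covering} is a set of $k-1$ lines whose union contains
$Z$, and any subset of one is a \emph{partial $(k-1)$-covering}. Among
the sets consisting of $i$ rows and $j$ columns, let $p_{i,j}$ be the
proportion that are partial $(k-1)$-coverings.

\begin{Thm}[Main Theorem, {\cite[Theorem 3.7]{LW00}}]\label{T:main}
If $Z$ contains a $(k-1)$-assignment, then
\begin{equation}\label{eq:main}
F_{k,Z}(m,n)=\sum_{\substack{i,j\ge 0\\ i+j<k}}
\frac{p_{i,j}}{(m-i)(n-j)}.
\end{equation}
\end{Thm}

In \cite{LW00} the right hand side is also written in terms of a
M\"obius function. We recover that form in
Proposition~\ref{P:moebius}.

The original proof first derives from K\"onig's theorem a rule for
subtracting the least uncovered entry and a rule for deleting a row.
It then proceeds by a double induction, with a cancellation argument
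for the M\"obius function. The same two rules underlie the shorter
induction in \cite{LW07}. That paper allows arbitrary rates, and
arrives at an alternating sum over chains of coverings instead of
\eqref{eq:main}. Formula \eqref{eq:main} is now known for every $Z$
\cite{LW04}, with simplified proofs in \cite{LW03} and \cite{W05}.
These are longer inductions, which depend on first finding the
probability that a row takes part in the optimal assignment. The short
proof of Parisi's formula in \cite{W09}, and its recent extension in
\cite{W26}, concern matrices without zeros.

The proof given here uses no induction on the matrix, no K\"onig
theorem and no M\"obius function. In Section~\ref{S:computation} we
run one shortest path search and read off $F_{k,Z}(m,n)$ as a sum of
positive terms. In Section~\ref{S:proof} we see that this sum is
\eqref{eq:main} with the summation over $i$ carried out.
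Section~\ref{S:remarks} contains some remarks.

Several ingredients are old, although we prove them as we go along.
Lemma~\ref{L:path} is the augmenting path argument of Berge
\cite{B57}, and the description of coverings in Lemma~\ref{L:cover}
goes back to Dulmage and Mendelsohn \cite{DM58}. Dijkstra's search
with exponential lengths was analyzed on the complete graph by Davis
and Prieditis \cite{DP93} and Janson \cite{J99}. For related work on
assignments, see \cite{CS02} and \cite{W06}. Reading formulas like
\eqref{eq:main} in terms of random orderings of the lines is the urn
model of Buck, Chan and Robbins \cite{BCR02}, and Lemma~\ref{L:sum} is
a special case of an identity for that model in \cite{LW03}. What we
add is the idea of keeping clocks at the zeros, so that the search
itself produces the random ordering of the columns, whatever the
pattern of zeros.

\section{Computation of $F_{k,Z}(m,n)$ by a shortest path search}
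\label{S:computation}

Denote the rows by $r_1,\dots,r_m$ and the columns by
$c_1,\dots,c_n$. After permuting them, we may assume that
$(i,i)\in Z$ for all $i<k$. The lines of index at least $k$ are called
\emph{free}.

We form a directed graph whose vertices are the lines. For each
position $(i,j)$ there is a \emph{forward} arc $r_i\to c_j$, whose
length is the entry of $A$ in that position. For each $i<k$ there is a
\emph{backward} arc $c_i\to r_i$ of length zero. The \emph{zero arcs}
are the backward arcs and the forward arcs given by $Z$.

For a set $J$ of columns, let $S(J)$ consist of $J$, the free rows,
and all lines that can be reached from these along zero arcs. Let
$\rho(J)$ be the number of rows in $S(J)$. Since $r_m$ is free,
$\rho(J)\ge1$. We call $J$ \emph{good} if $S(J)$ contains no free
column. In particular, a good set has fewer than $k$ elements.

\begin{Thm}\label{T:search}
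With this notation,
\begin{equation}\label{eq:search}
F_{k,Z}(m,n)=\sum_{J\ \mathrm{good}}
\frac{1}{\binom{n}{|J|}}\cdot\frac{1}{\rho(J)\,(n-|J|)}.
\end{equation}
\end{Thm}

The graph enters through the following standard fact, whose proof is
in Section~\ref{S:lemma}.

\begin{Lemma}\label{L:path}
$\Psi_k(A)$ is the least length of a path from a free row to a free
column.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T:search}]
Take independent exp(1)-variables $X_{r,c}$ for \emph{all} rows $r$
and columns $c$, and use those outside $Z$ as the nonzero entries of
$A$. Let $d(v)$ be the distance from the set of free rows to the line
$v$. In position $(r,c)$ we place a clock that starts at time $d(r)$
and rings at time $d(r)+X_{r,c}$. A column is \emph{hit} when the
first of its clocks rings. Let $J(t)$ be the set of columns hit by
time $t\ge0$. Then
\begin{equation}\label{eq:ball}
\{v: d(v)\le t\}=S(J(t)).
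\end{equation}
Indeed, the arc $r\to c$ has length at most $X_{r,c}$, so the left
hand side contains $J(t)$. It also contains the free rows, and no zero
arc leaves it. Hence it contains $S(J(t))$. Conversely, suppose that
$d(v)\le t$, and take a shortest path to $v$. If it has only zero
arcs, then $v\in S(J(t))$. Otherwise its last nonzero arc $r\to c$
satisfies $d(r)+X_{r,c}\le t$. Then $c\in J(t)$, and again
$v\in S(J(t))$.

By \eqref{eq:ball}, the process runs forward in time according to a
simple rule: the clocks of a row start as soon as that row belongs to
$S(J(t))$. Thus clocks start only at time 0 and at hits. Condition on
the history up to such a moment, and let $J$, with $|J|<n$, be the set
of columns hit so far. In each of the other $n-|J|$ columns, exactly
$\rho(J)$ clocks have started. All that the history tells us about the
variables in these columns is that the started clocks have not rung.
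By lack of memory, their remaining times are independent
exp(1)-variables. Hence the wait for the next hit has mean
\[
\frac{1}{\rho(J)\,(n-|J|)},
\]
and each remaining column is equally likely to be hit next.

It follows that the $n$ columns are hit in uniformly random order, so
that $J(t)$ passes through a given set $J$ with probability
$1/\binom{n}{|J|}$. By Lemma~\ref{L:path} and \eqref{eq:ball}, we have
$t<\Psi_k(A)$ if and only if $J(t)$ is good. Therefore $\Psi_k(A)$ is
the total time spent at good sets, and its expected value is
\eqref{eq:search}.
\end{proof}

\begin{Example}
Let $k=3$ and $Z=\{(1,1),(1,2),(2,2)\}$. The good sets are
$\emptyset$, $\{c_1\}$, $\{c_2\}$ and $\{c_1,c_2\}$, with $\rho$ equal
to $m-2$, $m$, $m-1$ and $m$ respectively. Hence
\[
F_{3,Z}(m,n)=\frac{1}{(m-2)n}+\frac{1/n}{m(n-1)}
+\frac{1/n}{(m-1)(n-1)}+\frac{1/\binom n2}{m(n-2)},
\]
which agrees with Case 5 in the appendix of \cite{LW00}. If $c_1$ is
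hit first, then the search reaches $c_2$ at once through the zero at
$(1,2)$. We nevertheless let $c_2$ wait for one of its $m$ clocks,
among them the one at that zero. This is what keeps the order uniform.
\end{Example}

\subsection{Proof of Lemma \ref{L:path}}\label{S:lemma}

A path from a free row to a free column has the form
\[
r_{i_0}\to c_{i_1}\to r_{i_1}\to\dots\to c_{i_s}\to r_{i_s}\to
c_{i_{s+1}},
\]
where $i_1,\dots,i_s$ are distinct and less than $k$. The positions of
its $s+1$ forward arcs, together with the zeros $(i,i)$ for the other
$k-1-s$ indices $i<k$, form a $k$-assignment whose cost is the length
of the path.

Conversely, take the $k$ forward arcs of a $k$-assignment and all the
$k-1$ backward arcs. At most one of these arcs enters each line, and
at most one leaves it, so they form disjoint paths and cycles. One
component has more forward than backward arcs, and is therefore a path
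from a row to a column. No backward arc enters this row or leaves this
column, so both are free. Since the entries are nonnegative, the
length of the path is at most the cost of the assignment. \qed

\section{Proof of the Main Theorem}\label{S:proof}

It remains to identify \eqref{eq:search} with \eqref{eq:main}. We
first describe the partial coverings in terms of the graph.

\begin{Lemma}\label{L:cover}
Let $I$ be a set of rows and $J$ a set of columns. Then $I\cup J$ is a
partial $(k-1)$-covering if and only if $J$ is good and $I$ is
disjoint from $S(J)$.
\end{Lemma}

\begin{proof}
Encode a set $\al$ of lines by the set $S$ consisting of the columns
in $\al$ and the rows not in $\al$. Then $\al$ covers $Z$ exactly when
no forward zero arc leaves $S$. In that case $\al$ contains $r_i$ or
$c_i$ for each $i<k$. It thus has size $k-1$ exactly when it contains
no free line and never both of $r_i$ and $c_i$. The last condition
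says that no backward arc leaves $S$.

The $(k-1)$-coverings containing $I\cup J$ therefore correspond to the
sets $S$ that are closed under zero arcs, contain $J$ and the free
rows, and avoid $I$ and the free columns. Since $S(J)$ is the smallest
set with the first two properties, such a set exists if and only if
$S(J)$ has the third.
\end{proof}

\begin{Lemma}\label{L:sum}
Let $R$ be a nonempty set of rows, and let $q_i(R)$ be the probability
that a uniformly chosen set of $i$ rows is disjoint from $R$. Then
\[
\sum_{i=0}^{m-1}\frac{q_i(R)}{m-i}=\frac1{|R|}.
\]
\end{Lemma}

\begin{proof}
In a random ordering of the rows, the first member of $R$ comes in
place $i+1$ with probability $q_i(R)\,|R|/(m-i)$. These probabilities
add up to 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $p_{i,j}=0$ for $i+j\ge k$, we may extend the sum in
\eqref{eq:main} to all $i<m$ and $j<n$. Let $R(J)$ be the set of rows
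in $S(J)$. For fixed $j$, Lemmas \ref{L:cover} and \ref{L:sum} give
\[
\sum_{i=0}^{m-1}\frac{p_{i,j}}{m-i}
=\frac1{\binom nj}\sum_{\substack{J\ \mathrm{good}\\ |J|=j}}\
\sum_{i=0}^{m-1}\frac{q_i(R(J))}{m-i}
=\frac1{\binom nj}\sum_{\substack{J\ \mathrm{good}\\ |J|=j}}
\frac1{\rho(J)}.
\]
Dividing by $n-j$ and summing over $j$, we obtain the right hand side
of \eqref{eq:search}, which is $F_{k,Z}(m,n)$.
\end{proof}

Finally we translate the theorem into the other form used in
\cite{LW00}. Order the intersections of nonempty families of
$(k-1)$-coverings by reverse inclusion, adjoin a least element
$\hat0$, and let $\mu$ be the M\"obius function of this poset. Put
$g(\be)=-\mu(\hat0,\be)$ if $\be$ is such an intersection, and
$g(\be)=0$ for all other sets of lines. Let $i_\be$ and $j_\be$ count
the rows and the columns of $\be$.

\begin{Prop}\label{P:moebius}
If $Z$ contains a $(k-1)$-assignment, then
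\[
F_{k,Z}(m,n)=\sum_{|\be|<k}\frac{g(\be)}{(m-i_\be)(n-j_\be)}.
\]
\end{Prop}

\begin{proof}
If $\al$ is a partial $(k-1)$-covering, then the intersections
containing $\al$ form an interval $(\hat0,\bar\al]$, where $\bar\al$
is the intersection of all $(k-1)$-coverings containing $\al$. Hence
$\sum_{\be\supseteq\al}g(\be)=1$. For any other $\al$ this sum is 0.
(These equations are the definition of $g$ in \cite{LW00}.) Averaging
over $\al=I\cup J$, where $I$ and $J$ are independent uniformly chosen
sets of $i$ rows and $j$ columns, we get
\[
p_{i,j}=\sum_{|\be|<k}g(\be)\Pr(I\subseteq\be)\Pr(J\subseteq\be).
\]
Now divide by $(m-i)(n-j)$, sum over $i<m$ and $j<n$, and apply
Lemma~\ref{L:sum} to the rows outside $\be$ and likewise to the
columns outside $\be$.
\end{proof}

\section{Remarks}\label{S:remarks}

In the proof of Theorem~\ref{T:search}, each waiting time is, given
the past, exponential and independent of which column is hit next. The
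search therefore gives the whole distribution of the cost. A different
description, by the Laplace transform, is found in \cite{LW07}.

\begin{Cor}
Keep the assumptions of Section~\ref{S:computation}. Let $J_j$ be the
set of the first $j$ columns in a uniformly random ordering, and let
$E_0,\dots,E_{k-1}$ be exp(1)-variables, independent of each other and
of the ordering. Then $\Psi_k(A)$ has the same distribution as
\[
\sum_{j:\ J_j\ \mathrm{good}}\frac{E_j}{\rho(J_j)\,(n-j)}.
\]
\end{Cor}

The proof also applies to the model of \cite{BCR02}, where the lines
have positive weights $w$ and $X_{r,c}$ has rate $w(r)w(c)$. Write
$w(\cdot)$ also for the total weight of a set, and let $\overline I$
and $\overline J$ be the sets of rows outside $I$ and columns outside
$J$. The running clocks of a column $c\notin J$ have total rate
$w(R(J))\,w(c)$. So the columns are drawn without replacement, with
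probabilities proportional to their weights, and the mean wait at $J$
is $1/(w(R(J))\,w(\overline J))$. Let $\pi(J)$ be the probability that
the first $|J|$ columns drawn form $J$, and define $\pi(I)$ in the
same way for rows. Lemma~\ref{L:sum} becomes
$\sum_{I\cap R=\emptyset}\pi(I)/w(\overline I)=1/w(R)$, with the same
proof. Hence the expected cost is
\[
\sum\frac{\pi(I)\,\pi(J)}{w(\overline I)\,w(\overline J)},
\]
taken over all partial $(k-1)$-coverings $I\cup J$. This is the
formula of \cite{LW03}, in the case that $Z$ contains a
$(k-1)$-assignment.

That hypothesis is what makes a single path sufficient. Without it
several successive augmentations are needed, and our argument does not
replace the proofs of \eqref{eq:main} for general $Z$ in
\cite{LW04,LW03,W05}.

\begin{thebibliography}{NPS05}

\bibitem[B57]{B57} C. Berge, \emph{Two theorems in graph theory},
Proc. Nat. Acad. Sci. U.S.A. \textbf{43} (1957), 842--844.

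\bibitem[BCR02]{BCR02} M. W. Buck, C. S. Chan and D. P. Robbins,
\emph{On the expected value of the minimum assignment}, Random
Structures Algorithms \textbf{21} (2002), 33--58.

\bibitem[CS99]{CS99} D. Coppersmith and G. B. Sorkin,
\emph{Constructive bounds and exact expectations for the random
assignment problem}, Random Structures Algorithms \textbf{15} (1999),
113--144.

\bibitem[CS02]{CS02} D. Coppersmith and G. B. Sorkin, \emph{On the
expected incremental cost of a minimum assignment}, in Contemporary
Combinatorics (B. Bollob\'as, ed.), Bolyai Soc. Math. Stud.
\textbf{10}, 2002.

\bibitem[DP93]{DP93} R. Davis and A. Prieditis, \emph{The expected
length of a shortest path}, Inform. Process. Lett. \textbf{46} (1993),
135--141.

\bibitem[DM58]{DM58} A. L. Dulmage and N. S. Mendelsohn,
\emph{Coverings of bipartite graphs}, Canad. J. Math. \textbf{10}
(1958), 517--534.

\bibitem[J99]{J99} S. Janson, \emph{One, two and three times
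$\log n/n$ for paths in a complete graph with random weights}, Combin.
Probab. Comput. \textbf{8} (1999), 347--361.

\bibitem[LW00]{LW00} S. Linusson and J. W\"astlund, \emph{A
generalization of the random assignment problem}, arXiv:math/0006146.

\bibitem[LW03]{LW03} S. Linusson and J. W\"astlund, \emph{A proof of a
conjecture of Buck, Chan and Robbins on the random assignment
problem}, arXiv:math/0307357.

\bibitem[LW04]{LW04} S. Linusson and J. W\"astlund, \emph{A proof of
Parisi's conjecture on the random assignment problem}, Probab. Theory
Related Fields \textbf{128} (2004), 419--440.

\bibitem[LW07]{LW07} S. Linusson and J. W\"astlund, \emph{Completing a
$(k-1)$-assignment}, Combin. Probab. Comput. \textbf{16} (2007),
621--629.

\bibitem[NPS05]{NPS05} C. Nair, B. Prabhakar and M. Sharma,
\emph{Proofs of the Parisi and Coppersmith--Sorkin random assignment
conjectures}, Random Structures Algorithms \textbf{27} (2005),
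413--444.

\bibitem[P98]{P98} G. Parisi, \emph{A conjecture on random bipartite
matching}, arXiv:cond-mat/9801176.

\bibitem[W05]{W05} J. W\"astlund, \emph{A proof of a conjecture of
Buck, Chan, and Robbins on the expected value of the minimum
assignment}, Random Structures Algorithms \textbf{26} (2005),
237--251.

\bibitem[W06]{W06} J. W\"astlund, \emph{Random assignment and shortest
path problems}, Fourth Colloquium on Mathematics and Computer Science,
DMTCS Proceedings vol. AG, 2006.

\bibitem[W09]{W09} J. W\"astlund, \emph{An easy proof of the
$\zeta(2)$ limit in the random assignment problem}, Electron. Commun.
Probab. \textbf{14} (2009), 261--269.

\bibitem[W26]{W26} J. W\"astlund, \emph{Moment generating functions in
combinatorial optimization: Bipartite matching}, arXiv:2602.07563.

\end{thebibliography}

\end{document}
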